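\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\pa{\partial}
\def\les{\lesssim}
\def\Lb{\underline{L}}
\def\om{\omega}
\def\Om{\Omega}
\def\ka{\kappa}
\def\th{\theta}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\Lie{\mathcal{L}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\D{\mathcal{D}}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Quasilinear wave equations in persistently radiating media:\\
optimal decay conditions on the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove small data global existence for quasilinear wave equations with
the null condition on time dependent backgrounds $(\mathbb{R}^{3+1},g)$
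carrying outgoing radiation that never dies out. The metric perturbation and
its time derivatives may decay as slowly as $r^{-1/2}$, with no decay in
retarded time. More generally, for each of a scale of regularity classes
along the outgoing light rays we find a sufficient decay condition on the
metric, and we show that it cannot be weakened by any power of $r$. The
counterexamples are produced by parametric resonance near null infinity and
have compactly supported data.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{EQ}
\begin{cases}
\Box_g\phi+g^{\mu\nu\gamma}\pa_\gamma\phi\,\pa_{\mu\nu}\phi
 =N^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi+F(\phi,\pa\phi),\\
\phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{cases}
\end{equation}
on a prescribed Lorentzian manifold $(\mathbb{R}^{3+1},g)$. The function $F$
is smooth and vanishes to third order at the origin, and the quadratic terms
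have a null structure. We write $g^{\mu\nu}=m_0^{\mu\nu}+h^{\mu\nu}$, where
$m_0$ is the Minkowski metric. Our question is how slowly $h$ may decay in
space when it oscillates in time and never settles down.

\bigskip

On Minkowski space, general quadratic terms lead to blow up \cite{John81},
while the null condition gives global solutions \cite{Chr,Kl86}. Wang and Yu
\cite{WY} extended this to small static short range perturbations. Yang
removed the requirement that the metric converge in time, first for
semilinear equations and spatially compact perturbations \cite{Y1}, and then
for \eqref{EQ} in \cite{Y2}. Outside a cylinder, the main theorem of
\cite{Y2} assumes, for some $\alpha>0$, that
\begin{equation}\label{Yang}
\begin{split}
|\pa h|+|\Gamma^{\le6}h|&\le\delta\big(r^{-1-2\alpha}
   +r^{-\frac12-2\alpha}\tau^{-\frac12-\frac\alpha2}\big),\\
|\bar\pa h|+|\pa h^{\Lb\Lb}|+|\Gamma^{\le6}h^{\Lb\Lb}|&\le\delta r^{-1-2\alpha}.
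\end{split}
\end{equation}
Here $\tau$ is the retarded time, $\Gamma$ denotes $\pa_t$ and the rotations,
and $\bar\pa$ denotes the derivatives tangent to the outgoing light cones.

Later work has covered large perturbations and black holes. Looi and
Tohaneanu \cite{LT} treat semilinear equations on nonstationary short range
backgrounds with local energy decay. Oliver and Sterbenz \cite{OS} treat
semilinear equations on long range radiating backgrounds for which each
retarded time derivative of the metric gains a factor $\tau^{-1}$.
Quasilinear equations on stationary backgrounds, including Kerr, and on
backgrounds settling down to Kerr are studied in \cite{DHRT,Hintz}. See also
\cite{Mos} for linear waves on spacetimes with Bondi asymptotics,
\cite{Keir} for the weak null condition, and \cite{AZ} for null forms with
variable coefficients.

A source which is never switched off produces a field
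$h\approx r^{-1}h_0(t-r,x/r)$, where neither $h_0$ nor its derivatives decay.
Even this is excluded by \eqref{Yang}. We show that such persistent radiation
is harmless down to the rate $r^{-1/2}$, and that this is the threshold.

\bigskip

We first fix notation. Let $r=|x|$, $\om=x/r$ and
\[
u=t-r,\quad v=t+r,\quad L=\pa_t+\pa_r,\quad \Lb=\pa_t-\pa_r,\quad
r_+=1+r,\quad \tau_+=1+|u|,\quad v_+=1+v .
\]
Let $\xi=d(t-\tilde r)$, where $\tilde r$ is a smooth radial function equal
to $r$ for $r\ge1$. Put $h^{\Lb\Lb}=h^{\mu\nu}\xi_\mu\xi_\nu$ and
$\bar\pa_\mu=\pa_\mu-\xi_\mu\pa_t$. For $r\ge1$ we have
$|\bar\pa\vp|\approx|L\vp|+|\nabb\vp|$, where $\nabb$ is the angular part of
the gradient.

Fix $0<p\le1$ and a smooth function $\Lambda(r)$ which vanishes for $r\le1$
and equals $r^p$ for $r\ge2$. Our commutators are
\[
Z\in\{\pa_\mu,\ \Om_{ij}=x_i\pa_j-x_j\pa_i,\ Y=\Lambda(r)L\}.
\]
They are all invariant under time translation. We write
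$|Z^{\le n}w|=\sum_{|I|\le n}|Z^Iw|$, where $Z^I$ is a product of $|I|$ such
fields. Tensors are differentiated through their Cartesian components. Set
\[
H=r_+^{-1+\frac p2}+r_+^{-\frac12}\tau_+^{-\frac12}.
\]
We assume that $h$ is smooth on $\{t\ge0\}$ and that
\begin{equation}\label{HH}
|Z^{\le n}h|\le M_nH,\qquad |Z^{\le n}h^{\Lb\Lb}|\le M_nr_+^{-1},
\qquad n=1,7,
\end{equation}
where $M_1=\delta$ is small and $M_7=M$ is arbitrary. The coefficients of the
nonlinearity may be smooth functions of $(t,x)$, with
$g^{\mu\nu\gamma}=g^{\nu\mu\gamma}$ and
\begin{equation}\label{NC}
|Z^{\le6}g^{\mu\nu\gamma}|+|Z^{\le6}N^{\mu\nu}|\le M,\qquad
|Z^{\le6}(g^{\mu\nu\gamma}\xi_\mu\xi_\nu\xi_\gamma)|
+|Z^{\le6}(N^{\mu\nu}\xi_\mu\xi_\nu)|\le Mr_+^{-\frac p2}.
\end{equation}
This holds for constants satisfying the classical null condition, and for
$N^{\mu\nu}=g^{\mu\nu}$. Finally let
$E_0=\|\phi_0\|_{H^7}^2+\|\phi_1\|_{H^6}^2$.

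\begin{thm}\label{main}
Let $0<p\le1$ and $\sigma>0$. If $p=1$, assume that $\pa_\phi^3F(0,0)=0$.
There is $\delta_0=\delta_0(p,\sigma)>0$ with the following property. Suppose
that \eqref{HH} holds with $\delta\le\delta_0$, that \eqref{NC} holds, and
that the data are smooth and supported in $\{|x|\le R\}$. If $E_0$ is
sufficiently small in terms of $p,\sigma,M,R,F$, then \eqref{EQ} has a unique
smooth solution for all $t\ge0$, with the following properties.
\begin{itemize}
\item[(1)] Energy and integrated local energy bounds: with
$\mathfrak e=v_+^{p-\sigma}\big(r_+^{-p}|\pa Z^{\le6}\phi|^2
+|\bar\pa Z^{\le6}\phi|^2\big)$,
\[
\sup_{t\ge0}\int\mathfrak e\,dx
+\int_0^\infty\!\!\int r_+^{-1}\mathfrak e\,dxdt\le CE_0 .
\]
\item[(2)] Pointwise decay: $|\phi|\le C\sqrt{E_0}\,r_+^{-1+\sigma}$ and
\[
r_+^{-\frac12}|Z^{\le4}\phi|+r_+^{-\frac p2}|\pa Z^{\le4}\phi|
+|\bar\pa Z^{\le4}\phi|\le C\sqrt{E_0}\,r_+^{-1}v_+^{\frac{\sigma-p}2}.
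\]
\end{itemize}
The constant $C$ depends only on $p,\sigma,M,R,F$.
\end{thm}

\begin{remark}
For $p=1$ we have $H\approx r_+^{-1/2}$. Thus for $r\ge2$ one may take
\[
h=r^{-a}h_0(t-r,\om)+r^{-1}h_1(t-r,\om),\qquad a\ge\tfrac12,\quad
h_0^{\Lb\Lb}=0,
\]
with $h_0,h_1$ small in $C^7(\mathbb{R}\times\mathbb{S}^2)$ and otherwise
arbitrary, for instance periodic in $t-r$. The curvature then decays only
like $r^{-a}$. If $a>\frac12$ one can choose $p<1$, and every cubic $F$ is
allowed.
\end{remark}

\begin{remark}
Suppose the bounds on $\Gamma^Ih$ and $\Gamma^Ih^{\Lb\Lb}$ in \eqref{Yang}
hold everywhere, with $r_+,\tau_+$ in place of $r,\tau$, for up to seven
translations and rotations. Then \eqref{HH} holds with $p=2\alpha/7$, since
each $Y$ costs at most $r_+^p$. So, up to the number and kind of derivatives
assumed on $h$, Theorem \ref{main} contains the global existence statement of
\cite{Y2}. The hypothesis on $\bar\pa h$ in \eqref{Yang} is not needed. On our
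larger class of metrics we obtain slower decay in time than \cite{Y2} obtains
under \eqref{Yang}.
\end{remark}

\begin{remark}
The only nonlinearity allowed in \cite{Y2} which we do not cover is the term
$\phi^3$ at the endpoint $p=1$. We do not know whether it can be included
there.
\end{remark}

Our second theorem shows that for every $p$, neither inequality in \eqref{HH}
can be relaxed by a power of $r$, even in a single region
$\tau_+\approx r^\lambda$.

\begin{thm}\label{sharp}
Let $0<p\le1$, $\lambda\ge0$, $0<\epsilon<\frac12$ and $\delta>0$. Choose one
of the two inequalities in \eqref{HH} and multiply its right hand side by
$r_+^\epsilon$. There is a smooth metric $g$ which satisfies the resulting
conditions with $M_1=M_7=\delta$, with $h$ supported in
\[
\{r^\lambda\le u\le r^{\lambda+\epsilon}\}\cup\{-3\le u\le-2\},
\]
such that the following hold.
\begin{itemize}
\item[(1)] The linear equation $\Box_g\phi=0$ has an unbounded smooth solution
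with data supported in $\{|x|\le4\}$.
\item[(2)] The equation $\Box_g\phi=g^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi$, which
satisfies \eqref{NC}, has data supported in $\{|x|\le4\}$ and arbitrarily
small in every $H^n$ for which there is no global smooth solution.
\end{itemize}
\end{thm}

The proof of Theorem \ref{main} uses one multiplier,
$X=A(\Lb+r_+^pL)$. It combines the $r^p$ multiplier of Dafermos and
Rodnianski \cite{DR} with a weight $A$ of ghost type \cite{Al,LR}. Weights
degenerating in $r$ and commutation with $rL$ appear in \cite{Keir,Mos}, and
a proof of the flat result based on related multipliers is in \cite{FM}. When
$\pa_th\approx r^{-1/2}$, the terms created by commutation are too large to be
treated as sources. We keep them in divergence form and move $X$ onto them by
an integration by parts (a device used for other commutators in \cite{OS}).
The point is that $X/A$ is itself a bounded combination of the commutators.
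No optical function has to be constructed.

Theorem \ref{sharp} rests on parametric resonance. This is known to produce
growing waves for time periodic coefficients \cite{CR}, and to destroy small
data global existence \cite{NY}. In our examples the perturbation is small and
decays in space, and the resonance takes place in thin regions near null
infinity, between two almost outgoing waves. A scaling symmetry reduces it
exactly to an ordinary differential equation.

\bigskip

Section 2 contains the norms and the null form estimates. In Section 3 we
prove the weighted energy estimates, and in Section 4 we commute the
equation. Pointwise bounds are derived in Section 5, and Theorem \ref{main} is
proved in Section 6. Section 7 is devoted to Theorem \ref{sharp}.

\section{Preliminaries and Energy Method}

Let $\eta=\frac1{100}\min\{\sigma,p,1-p\}$ if $p<1$, and
$\eta=\frac1{100}\min\{\sigma,1\}$ if $p=1$. In Sections 2--4, constants
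written $C$ or implicit in $\les$ depend only on $p$ and $\eta$, while $C_*$
may also depend on $M,R,F$. The functions $\phi,\vp,\Phi$ are smooth on
$[0,T]\times\mathbb{R}^3$, have compact support, and have data supported in
$\{|x|\le R\}$. The operators $\Box=-\pa_t^2+\Delta$ and $\dv$ are the flat
ones on $\mathbb{R}^{3+1}$, and $\Delta_\om=\sum_{i<j}\Om_{ij}^2$.

Let $S^j$ be the class of smooth functions $c(x)$ with
$|\pa^Ic|\le C_Ir_+^{j-|I|}$. Each $Z$ preserves $S^j$, and $\dv Z\in S^0$.
The commutator $[\pa,Z]$ is an $S^0$ combination of the $\pa_\mu$, and
$[Z,Z']$ is an $S^0$ combination of the fields $Z$. The Lie derivative
$\Lie_Z\xi=d\big(Z(t-\tilde r)\big)$ has components in $S^{-1}$. Also
$|\bar\pa w|\les r_+^{-p}|Zw|$.

Let $\mathcal B$ be the set of functions $\beta(u)\ge0$ which are constant on
each interval $[j,j+1)$, $j\in\mathbb Z$, and satisfy $\int\beta^2du\le1$. For
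$\beta\in\mathcal B$ put
\[
\ka=r_+^{p/2},\qquad \th=\big(1+r_+\tau_+^{-1}+r_+\beta^2\big)^{1/2}.
\]
We shall use repeatedly that
\begin{equation}\label{kt}
1\le\ka,\th\les r_+^{1/2},\qquad r_+H\le\ka+\th,\qquad H\les r_+^{-1/2}.
\end{equation}
The energy and the integrated energy are measured by
\begin{align*}
|E\vp|&=|\pa\vp|+\ka\big(|\bar\pa\vp|+r_+^{-1}|\vp|\big),\\
|D\vp|&=|\pa\vp|+(\ka+\th)|\bar\pa\vp|+\ka\th\big(|L\vp|+r_+^{-1}|\vp|\big)
 \ \ge\ |E\vp|.
\end{align*}
Multiplication by $c\in S^0$ is bounded for both expressions. For $r\ge1$,
$[Z,L]$ is an $S^0$ multiple of $L$ modulo $S^{-1}\pa$, and the same holds for
the family $\bar\pa$. Since $\ka\th\les r_+$, the fields $Z$ may be moved past
the derivatives making up $|E\vp|$ and $|D\vp|$, at the cost of the same
expressions at lower order.

For a vector field $f$ and a symmetric contravariant tensor $k$ we define the
pointwise norms
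\[
\|f\|=r_+|\xi(f)|+H^{-1}|f|,\qquad \|k\|=r_+|k(\xi,\xi)|+H^{-1}|k|.
\]
We write $f\vp=f^\mu\pa_\mu\vp$ and $(k\,d\vp)^\mu=k^{\mu\nu}\pa_\nu\vp$. From
$\pa_\mu=\xi_\mu\pa_t+\bar\pa_\mu$ and \eqref{kt},
\begin{equation}\label{pair}
|f\vp|\les\|f\|\big(r_+^{-1}|\pa\vp|+H|\bar\pa\vp|\big)
\les r_+^{-1}\|f\|\,|D\vp|,\qquad \|k\,d\vp\|\les\|k\|\,|D\vp|.
\end{equation}

Multiply \eqref{EQ} by $|g|^{1/2}=|\det g_{\mu\nu}|^{1/2}$, and denote
multiplication by this factor with a tilde. With
$k^{\mu\nu}=|g|^{1/2}g^{\mu\nu}-m_0^{\mu\nu}$, the equation becomes
\begin{equation}\label{EQ2}
\Box\phi+\dv(k\,d\phi)+Q=\tilde F,\qquad
Q=k_\phi^{\mu\nu}\pa_{\mu\nu}\phi-\tilde N^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi,
\qquad k_\phi^{\mu\nu}=\tilde g^{\mu\nu\gamma}\pa_\gamma\phi .
\end{equation}
We have $m_0(\xi,\xi)=0$ for $r\ge1$, and $\Lie_Z\xi\in S^{-1}$. Hence
\eqref{HH} gives
\begin{equation}\label{kk}
\|\Lie_Z^{\le1}k\|\les\delta,\qquad \|\Lie_Z^{\le7}k\|\le C_* .
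\end{equation}
The coefficients $\tilde g^{\mu\nu\gamma}$, $\tilde N^{\mu\nu}$ satisfy
\eqref{NC} with $C_*$ in place of $M$.

\begin{lem}\label{null}
Let $|I|=n\le6$. Let $\mathcal Z_1,\mathcal Z_2$ be two operators of the form
$Z^I+\sum_{|J|<n}c_JZ^J$ with $c_J\in S^0$. Then
\begin{align*}
|\mathcal Z_1Q-\dv(k_\phi\,d\mathcal Z_2\phi)|
 &\le C_*\ka^{-1}|EZ^{\le3}\phi|\,|EZ^{\le6}\phi|,\\
|Z^{\le2}Q|\le C_*\ka^{-1}|EZ^{\le3}\phi|^2,\qquad
\|\Lie_Z^{\le1}k_\phi\|&\le C_*r_+\ka^{-1}|EZ^{\le1}\phi|.
\end{align*}
\end{lem}

\begin{proof}
Call a vector field $V$ bounded if its components and their $Z$ derivatives
are bounded. Call it good if in addition $\xi(V)$ and its $Z$ derivatives are
$O(\ka^{-1})$. Both classes are preserved by $[Z,\cdot\,]$, with one fewer
derivative controlled. A good field satisfies
$|V\vp|\le C_*\ka^{-1}|E\vp|$.

Substitute $\pa_\mu=\xi_\mu\pa_t+\bar\pa_\mu$ and use \eqref{NC}. We find that
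$k_\phi^{\mu\nu}\pa_{\mu\nu}\vp$ is a sum of terms $(V_1\phi)(V_2\pa\vp)$, and
that $\tilde N^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi$ is a sum of terms
$(V_1\phi)(V_2\phi)$. In each term both fields are bounded and one is good.
Similarly $k_\phi(\xi,\xi)=V\phi$ with $V$ good. The last two estimates
follow, since $H^{-1}\le r_+/\ka$.

By the Leibniz rule,
$\mathcal Z_1Q-k_\phi^{\mu\nu}\pa_{\mu\nu}\mathcal Z_2\phi$ is a sum of terms
$(V_1Z^J\phi)\,V_2(cZ^{J'}\phi)$ of the same kind, with $c\in S^0$,
$|J|,|J'|\le6$ and $|J|+|J'|\le7$. These obey the first bound. It remains to
consider $\pa_\mu k_\phi^{\mu\nu}\,\pa_\nu\mathcal Z_2\phi$. We have
$|\pa k_\phi|\le C_*|\pa Z^{\le1}\phi|$ and
\[
|\xi_\nu\pa_\mu k_\phi^{\mu\nu}|
=\big|\pa_t\big(k_\phi(\xi,\xi)\big)+\xi_\nu\bar\pa_\mu k_\phi^{\mu\nu}\big|
\le C_*\ka^{-1}|EZ^{\le1}\phi| ,
\]
so this term obeys the bound as well.
\end{proof}

\section{Weighted Energy Estimates}

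Fix $\beta\in\mathcal B$. All estimates in this section and the next are
uniform in $\beta$ and $T$. Define
\begin{gather*}
q=\sqrt{1+u^2}-u,\qquad \rho=1+\frac v2+\frac q4,\qquad
W=\rho^{p-2\eta}q^\eta\exp\Big(-\int_{-\infty}^u\beta^2\Big),\\
A=r_+^{\eta-p}W,\qquad B=\ka^2A=r_+^\eta W .
\end{gather*}
We have $r_+\le\rho\approx v_+$, $q\gtrsim\rho^{-1}$, $L\rho=1$ and
$-1\le\Lb\rho\le0$. Also $\Lb\log q=-2(1+u^2)^{-1/2}$. Therefore
\begin{equation}\label{W}
0\le L\log W\le\frac{p-2\eta}{r_+},\qquad
2\eta(\tau_+^{-1}+\beta^2)\le-\Lb\log W\les\frac{\th^2}{r_+},
\end{equation}
and
\begin{equation}\label{low}
B\gtrsim\rho^{p-3\eta},\qquad A^{-1/2}\les r_+^{2\eta}\rho^{-\eta}.
\end{equation}
Changing $\beta$ alters $A$ and $B$ by a bounded factor. The multiplier is
\[
\M\vp=r^{-1}X(r\vp)=X\vp+\chi\vp,\qquad X=A\Lb+BL,\qquad
\chi=\frac{B-A}r .
\]
Both $X$ and $\chi$ are locally Lipschitz in $(t,x)$, including on the axis.
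Put
\[
\N_\beta[\vp]^2=\sup_{t\le T}\int A|E\vp|^2dx
 +\int_0^T\!\!\int\frac A{r_+}|D\vp|^2dxdt,\qquad
\D_\beta[S]^2=\int_0^T\!\!\int Ar_+\Big(1+\frac\ka\th\Big)^2|S|^2dxdt .
\]
Since $|\M\vp|\les A(1+\ka/\th)|D\vp|$, we have
\begin{equation}\label{source}
\iint|S\,\M\vp|\les\D_\beta[S]\,\N_\beta[\vp],\qquad
\D_\beta\big[(r_+\ka)^{-1}|D\vp|\big]\les\N_\beta[\vp].
\end{equation}

\subsection{The flat operator}

\begin{prop}\label{flat}
There is $C_1=C_1(p,\eta)>0$ such that for $0\le T'\le T$,
\[
\int_{t=T'}A|E\vp|^2dx+\int_0^{T'}\!\!\int\frac A{r_+}|D\vp|^2dxdt
\le C_*\|\pa\vp(0)\|_{L^2}^2-C_1\int_0^{T'}\!\!\int\Box\vp\,\M\vp\,dxdt .
\]
\end{prop}

\begin{proof}
Let $\psi=r\vp$, so that $-r\Box\vp=L\Lb\psi-r^{-2}\Delta_\om\psi$. Up to terms
with zero integral over the spheres,
\begin{align*}
-2r^2\Box\vp\,\M\vp={}&L\big(A|\Lb\psi|^2+B|\nabb\psi|^2\big)
 +\Lb\big(B|L\psi|^2+A|\nabb\psi|^2\big)\\
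&-(LA)|\Lb\psi|^2-(\Lb B)|L\psi|^2+(2\chi-LB-\Lb A)|\nabb\psi|^2 .
\end{align*}
By concavity, $1-r_+^{-p}\ge p(1-r_+^{-1})$, that is, $\chi\ge pB/r_+$. By
\eqref{W}, both $LB$ and $\Lb A+2\eta(\tau_+^{-1}+\beta^2)A$ are at most
$(p-\eta)B/r_+$. Using \eqref{W} once more, we get
\[
-LA\ge\frac{\eta A}{r_+},\qquad -\Lb B\ge\frac{\eta B\th^2}{r_+},\qquad
2\chi-LB-\Lb A\ge\frac{\eta A(\ka^2+\th^2)}{r_+}.
\]
Integrate the identity with respect to $dt\,dr\,d\om$. There is no
contribution from $r=0$, where $A=B$ and $|L\psi|=|\Lb\psi|$. The boundary
term at $t=T'$ is the integral of
$A|\Lb\psi|^2+B|L\psi|^2+(A+B)|\nabb\psi|^2$.

It remains to recover the terms of order zero. Let $w=B\th^2/r_+$. Then
$L\log w\le(1-\eta)/r_+$, so
\[
L\Big(\frac{w\psi^2}r\Big)+\frac\eta2\,\frac{w\psi^2}{r^2}
\le\frac2\eta\,w|L\psi|^2 .
\]
Integration controls $\iint w\vp^2\,dt\,dr\,d\om$. It also controls
$\int B\vp^2dr\,d\om$ over $\{t=T',\ r\ge1\}$. For $r\le1$ we use instead the
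Hardy inequality $\int_0^1r^{-2}\psi^2dr\le4\int_0^1|\pa_r\psi|^2dr$, noting
that there $A$ and $B$ are comparable to a function of $t$. Finally
$rL\vp=L\psi-\vp$ and $r\Lb\vp=\Lb\psi+\vp$. All terms at $t=0$ are bounded by
$C_*\|\pa\vp(0)\|_{L^2}^2$.
\end{proof}

\subsection{Perturbations in divergence form}

\begin{prop}\label{pert}
Let $k$ be any smooth symmetric tensor, and put $K_0=\sup\|k\|$ and
$K_1=\sup\|\Lie_Z^{\le1}k\|$. For $0\le T'\le T$,
\begin{align}
\Big|\int_0^{T'}\!\!\int\dv(k\,d\vp)\,\M\Phi\,dxdt\Big|
&\les\Big(K_1\N_\beta[\vp]+K_0\sum_Z\N_\beta[Z\vp]\Big)\N_\beta[\Phi],
\label{pa}\\
\Big|\int_0^{T'}\!\!\int\dv(k\,d\Phi)\,\M\Phi\,dxdt\Big|
&\les K_1\N_\beta[\Phi]^2.\label{pb}
\end{align}
\end{prop}

\begin{proof}
Write $X=2A\pa_t+A(r_+^p-1)L$, and use a cutoff between $r=2$ and $r=3$. Then
$X$ is a sum of terms $wZ$ with $Z\in\{\pa_\mu,Y\}$, where by \eqref{W}
\begin{equation}\label{adm}
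|w|\les A,\qquad |\pa w|\les A\th^2/r_+,\qquad |\bar\pa w|\les A/r_+ .
\end{equation}
The function $\chi$ satisfies \eqref{adm} with an additional factor
$\ka^2/r_+\le1$ on the right. For these $Z$ we have $|\dv(wZ)|\les A$ and
\begin{equation}\label{ZPhi}
|Z\Phi|+\ka^2r_+^{-1}|\Phi|\les
\min\big\{(1+\ka/\th)|D\Phi|,\ \ka|E\Phi|\big\}.
\end{equation}
With $f=k\,d\vp$, we use the identities
\begin{align*}
w\,Z\Phi\,\dv f&=\dv\big(w(Z\Phi)f-w(f\Phi)Z\big)
 -(fw)Z\Phi+\dv(wZ)\,f\Phi+w\,[Z,f]\Phi,\\
\chi\Phi\,\dv f&=\dv(\chi\Phi f)-(f\chi)\Phi-\chi\,f\Phi .
\end{align*}

\emph{Spacetime terms.} By \eqref{pair},
$|f\Phi|\les K_0r_+^{-1}|D\vp||D\Phi|$. By \eqref{pair} and \eqref{adm},
\[
|fw|\les K_0A\,r_+^{-2}(\th^2+\ka)|D\vp| ,
\]
and $f\chi$ obeys this bound with the additional factor $\ka^2/r_+$. Now
$(\th^2+\ka)(1+\ka/\th)\les r_+$ by \eqref{kt}. Hence \eqref{ZPhi} gives
\[
|(fw)Z\Phi|+|(f\chi)\Phi|\les K_0Ar_+^{-1}|D\vp||D\Phi| .
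\]
Since $[Z,f]=(\Lie_Zk)\,d\vp+k\,dZ\vp$, we also have
\[
|w\,[Z,f]\Phi|\les Ar_+^{-1}\big(K_1|D\vp|+K_0|DZ\vp|\big)|D\Phi| .
\]

\emph{Boundary terms.} These are bounded by the integrals over $t=0$ and
$t=T'$ of $A\big(\ka|f||E\Phi|+\ka^2|f\Phi|\big)$. We have
$|f|\les K_0H|\pa\vp|$ and
\[
|f\Phi|\les K_0\big(r_+^{-1}|\pa\vp||\pa\Phi|
+H|\bar\pa\vp||\pa\Phi|+H|\pa\vp||\bar\pa\Phi|\big).
\]
As $\ka H\les1$ and $\ka^2\le r_+$, the integrand is
$\les K_0A|E\vp||E\Phi|$. This proves \eqref{pa}.

If $\vp=\Phi$, the symmetry of $k$ gives
$[Z,f]\Phi=\frac12(\Lie_Zk)(d\Phi,d\Phi)+\frac12Z(f\Phi)$. Moreover
$wZ(f\Phi)=\dv\big(w(f\Phi)Z\big)-\dv(wZ)f\Phi$. These terms have already been
estimated, and $Z\Phi$ no longer appears under $D$. This proves \eqref{pb}.
\end{proof}

\section{Integrated Local Energy Estimates for $Z^I\phi$}

Let $\Gamma$ now denote any translation or rotation, and put
$\hat Y\vp=r^{-1}Y(r\vp)=Y\vp+r^{-1}\Lambda\vp$. For $n=j+|I|\le6$ set
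\[
\Phi=\hat Y^j\Gamma^I\phi,\qquad \mathcal Z=(\hat Y+\Lambda')^j\Gamma^I .
\]
Every $Z^J\phi$ with $|J|\le n$ is an $S^0$ combination of such functions of
order at most $n$, and conversely.

\begin{lem}\label{comm}
For any $R_1\ge2$,
\[
\Box\Phi=\mathcal Z\Box\phi+\mathbf 1_{\{r\ge R_1\}}\,jp\,r^{-2}L(r\Phi)
+\mathcal E,\qquad
|\mathcal E|\le\frac{C(R_1)}{r_+\ka}
\sum_{i<j,\ i+|J|\le n}|E\hat Y^i\Gamma^J\phi| .
\]
\end{lem}

\begin{proof}
The fields $\Gamma$ commute with $\Box$, so we may assume $j\ge1$. The
operator $\Box\hat Y^j\Gamma^I-\mathcal Z\Box$ has order at most $n+1$, which
settles the region $r\le R_1$. For $r\ge2$ let $P=L\Lb-r^{-2}\Delta_\om$. A
direct computation gives
\[
PY=(Y+\Lambda')P-L\Lambda'L+(\Lambda'-2r^{-1}\Lambda)r^{-2}\Delta_\om,
\qquad L\Lambda'L=\frac pr\,LY-pr^{p-2}L .
\]
Since $[L,Y]=\Lambda'L$, induction on $j$ yields
\[
PY^j=(Y+\Lambda')^jP-\frac{jp}r\,LY^j
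+\sum_{i<j}\big(c_iLY^i+c_i'\Delta_\om Y^i\big),
\]
with radial coefficients $c_i\in S^{-1}$ and $c_i'\in S^{-2}$. Apply this to
$r\Gamma^I\phi$. The bound on $\mathcal E$ follows from
$r^{-1}|\Delta_\om\vp|\les|\nabb\Om\vp|$ and $[\Om,\hat Y]=0$.
\end{proof}

\begin{prop}\label{high}
There is $\delta_0=\delta_0(p,\eta)>0$ such that the following holds. Let
$\delta\le\delta_0$ and let $E_0$ be small. Let $\phi$ solve \eqref{EQ2} on
$[0,T]$ with $\|\Lie_Z^{\le1}k_\phi\|\le\delta_0$. Then for every
$\beta\in\mathcal B$,
\[
\sum_{|I|\le6}\N_\beta[Z^I\phi]\le C_*\big(\sqrt{E_0}+\D_\beta[\mathcal R]\big),
\qquad
\mathcal R=\ka^{-1}|EZ^{\le3}\phi||EZ^{\le6}\phi|+|Z^{\le6}F| .
\]
\end{prop}

\begin{proof}
Let $\N_{n,j}$ be the sum of $\N_\beta[\hat Y^i\Gamma^J\phi]$ over $i\le j$
and $i+|J|\le n$. Put $\N_n=\N_{n,n}$ and $\N_{n,-1}=\N_{-1}=0$. We apply
Proposition \ref{flat} to $\Phi$ and insert Lemma \ref{comm}. By the equation,
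$\|\pa\Phi(0)\|_{L^2}^2\le C_*E_0$.

The middle term in Lemma \ref{comm} has a favourable sign. Indeed, with
$\Psi=r\Phi$,
\[
-r^{-2}L\Psi\,\M\Phi=-r^{-3}\big(B|L\Psi|^2+A\,L\Psi\,\Lb\Psi\big)
\le\frac{A|\Lb\Psi|^2}{4\ka^2r^3}\les\ka^{-2}\frac A{r_+}|D\Phi|^2 .
\]
We fix $R_1=R_1(p,\eta)$ so large that this is absorbed on the left of
Proposition \ref{flat}. By \eqref{source}, $\mathcal E$ contributes at most
$C\N_{n,j-1}\N_\beta[\Phi]$.

For the metric term we use, with $c\in S^0$,
\[
Z\dv f=\dv[Z,f]+f(\dv Z),\qquad c\dv f=\dv(cf)-fc .
\]
These show that $\mathcal Z\dv(k\,d\phi)-\dv(k\,d\Phi)$ is a sum of terms
\[
\dv\Big(c\,(\Lie_Z^Jk)\,d\big(c'Z^{J'}\phi\big)\Big),\qquad
c,c'\in S^0,\quad |J'|\le n-1,\quad |J|+|J'|\le n,
\]
and of a remainder bounded by $C_*r_+^{-1}H|\pa Z^{\le n-1}\phi|$. The
remainder is covered by \eqref{source}, since $H\les\ka^{-1}$. To the other
terms we apply \eqref{pa} and \eqref{kk}. Quantities of order $n$ arise only
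when $|J'|=n-1$. In that case $|J|\le1$, so $K_0\les\delta$. The total
contribution is at most $(C\delta\N_n+C_*\N_{n-1})\N_\beta[\Phi]$.

By Lemma \ref{null}, what is left of $\mathcal Z\Box\phi$ is
$-\dv\big((k+k_\phi)d\Phi\big)+O(C_*\mathcal R)$. By \eqref{pb}, the first term
contributes at most $C\delta_0\N_\beta[\Phi]^2$, which is absorbed. Taking the
supremum over $T'$ and summing, we obtain
\[
\N_{n,j}\le C\N_{n,j-1}+C\delta_0\N_n
+C_*\big(\N_{n-1}+\sqrt{E_0}+\D_\beta[\mathcal R]\big).
\]
Iterate in $j$ and choose $\delta_0$ small to absorb $\N_n$. Then iterate in
$n$.
\end{proof}

\section{Bootstrap assumptions and pointwise estimates}

In this section and the next, implicit constants may also depend on $M,R,F$.
Let $\phi$ be a smooth solution on $[0,T]$, and assume that
\begin{equation}\label{boot}
\N(T):=\sup_{\beta\in\mathcal B}\sum_{|I|\le6}\N_\beta[Z^I\phi]\le\ve
\end{equation}
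with $\ve$ small. Then $\phi$ is small in $C^2$, and the propagation speed is
at most $2$. So $\phi$ is supported in $\{r\le R+2t\}$. Let $R_*=4R+8$.

In this section $A$, $B$ and $D$ are formed with $\beta=0$. Define
$\beta_\phi\in\mathcal B$ by
\[
\beta_\phi(u)^2=\ve^{-2}\sum_{|I|\le6}\iint_{\{j\le t-r<j+1,\ 0\le t\le T\}}
\frac A{r_+}|DZ^I\phi|^2dxdt,\qquad j\le u<j+1 .
\]

Let $(t_0,r_0\om_0)$ be a point of the support with $r_0\ge R_*$, and let
$j\le t_0-r_0<j+1$. We associate with it the box
\[
\mathcal Q=\{j\le u\le j+1,\ t_0-\tfrac14r_0^p\le t\le t_0\}.
\]
Since $t_0\ge3r_0/8$, the box lies in $\{0\le t\le T,\ r\ge R_*/2\}$. All our
weights are comparable to constants on it. In the coordinates
$(u,r_0^{-p}t,\om)$ it is a fixed domain. The coordinate fields $-\pa_r$,
$r_0^pL$, $\Om$ and the fields $Z$ are combinations of one another with
uniformly smooth coefficients.

\begin{lem}\label{sob}
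Let $e(t,r)=\sup_\om|DZ^{\le4}\phi|$. Then
\begin{gather}
r_+|EZ^{\le4}\phi|\les\ve A^{-1/2},\qquad
|Z^{\le4}\phi|\les\ve(r_+B)^{-1/2},\label{s1}\\
|EZ^{\le3}\phi|\les\ve\beta_\phi(u)(rB)^{-1/2}\quad\text{for } r\ge R_*,
\label{s2}\\
\int_{\{t-r=u,\ r\ge R_*/2\}}Ar\,e^2\,dt\les\ve^2\beta_\phi(u)^2.\label{s3}
\end{gather}
If $\th$ is formed with any $\beta\ge\beta_\phi/2$, then
\begin{equation}\label{s4}
r_+|EZ^{\le3}\phi|\les\ve\min\{\ka,\th\}.
\end{equation}
\end{lem}

\begin{proof}
At fixed time, on a spherical shell of unit width and radius $r$, the Sobolev
inequality reads $\sup|w|^2\les r_+^{-2}\int|Z^{\le2}w|^2dx$. This gives the
first bound in \eqref{s1}. Applied on the shells $j\le u\le j+1$ and
integrated in $t$, it gives \eqref{s3}. On a box we have
$\sup|w|^2\les r_0^{-2-p}\iint_{\mathcal Q}|Z^{\le3}w|^2dxdt$, which gives
\eqref{s2}.

The second bound in \eqref{s1} follows from the first when $r\le R_*$.
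Otherwise, extend the box backward to length $r_0/4$. Combine the inequality
on shells with the one dimensional Sobolev inequality along $L$. For
$\vp=Z^I\phi$, $|I|\le4$, this gives
\[
\sup|\vp|^2\les r_0^{-1}\iint\big(r^{-2}|Z^{\le2}\vp|^2
+|LZ^{\le2}\vp|^2\big)dxdt .
\]
Now use \eqref{boot} with $\beta=\mathbf 1_{[j,j+1)}$, for which
$A\ka^2\th^2/r_+\gtrsim B$ on this region.

Finally, \eqref{s4} follows from \eqref{s1}, \eqref{s2} and \eqref{low}, since
$r_+^{2\eta}\le\ka$ and $r^{1/2}\beta_\phi\les\th$.
\end{proof}

These bounds suffice for the quadratic terms. For the term $\phi^3$ we need a
better estimate of $\phi$ itself, which we obtain from the fundamental
solution.

\begin{lem}\label{kirch}
Let $-\Box\vp=\dv f+S$, where $\vp$ and $f$ vanish near $t=0$ and $f$ vanishes
near $r=0$. Put $\bar f=\sup_\om|\Om^{\le2}f|$. Given $(t,r)$, let
$\Pi=\{u'\le u\le v'\le v,\ t'\ge0\}$. Then, with all integrals and suprema in
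the primed variables restricted to $\Pi$,
\[
r|\vp(t,r\om)|\les\int_{u'=u}r'\sup_\om|\xi(f)|\,dv'
+\int\sup_{v'}(r'\bar f)\,du'
+\iint\big(\bar f+r'\sup_\om|S|\big)du'dv' .
\]
\end{lem}

\begin{proof}
Let $\mathcal A_zw$ be the mean of $w$ over the circle
$\{\om'\in\mathbb S^2:\om'\cdot\om=z\}$. In polar coordinates the retarded
potential reads (compare \cite{John79})
\[
r\vp(t,r\om)=\frac12\iint_\Pi r'\mathcal A_z(\dv f+S)\,dr'dt',\qquad
z=1-\frac{(u-u')(v-v')}{r(v'-u')} .
\]
On $\Pi$, the function $z\in[-1,1]$ is monotone in $v'$, and
$|\pa_{u'}z|\le1/r'$. The identity
$\pa_z\big((1-z^2)\pa_z\mathcal A_zw\big)=\mathcal A_z\Delta_\om w$ gives
$|\pa_z\mathcal A_zw|\le\sup|\Delta_\om w|$. In null coordinates
\[
r\dv f=\pa_u\big(r\,du(f)\big)+\pa_v\big(r\,dv(f)\big)+O(|\Om^{\le1}f|).
\]
Integrate the first term by parts in $u'$ and the second in $v'$, using
$\int|\pa_{v'}z|dv'\le2$ for the latter.
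\end{proof}

\begin{prop}\label{ptw}
If $p<1$ and $\ve$ is small, then
$r_+|\phi|\les\ve\tau_+^{-\eta}\big(1+r_+^{2\eta}\beta_\phi(u)\big)$.
\end{prop}

\begin{proof}
For $r\le2R_*$ this follows from \eqref{s1} and \eqref{low}. Let $\zeta(r)$ be
a cutoff which vanishes for $r\le R_*$ and equals $1$ for $r\ge2R_*$. Define
\[
K(T')=\sup_{t\le T'}\frac{r|\zeta\phi|\,\tau_+^\eta}
{1+r_+^{2\eta}\beta_\phi(u)} .
\]
This function is continuous, because $\beta_\phi$ is constant along outgoing
rays, and $K(0)=0$. It is therefore enough to show that $K=K(T')\le1$ implies
$K\les\ve+K^3$. We work in $\{t\le T'\}$, where now
$r_+(|\phi|+|\pa\phi|)\les r_+^{2\eta}$.

\emph{Step 1.} Let $p'=\min\{1,2p\}$. We claim that for $r\ge R_*$,
\begin{equation}\label{better}
r|\pa\Om^{\le2}\phi|\les\ve\beta_\phi(u)A^{-1/2}r^{(1-p')/2}.
\end{equation}
Let $|I|\le2$, $\vp=\Om^I\phi$ and $\psi=r\vp$. By \eqref{s2},
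$r|\bar\pa\vp|+|\vp|$ obeys this bound, so it suffices to consider $\Lb\psi$.
We have $|\Lb\psi|\les re$ and $|L\Lb\psi|\les e+r|\Om^I\Box\phi|$. We estimate
the three terms of \eqref{EQ2} for $r\ge R_*/2$.

With $f'=\Lie_\Om^I(k\,d\phi)$, \eqref{pair} and \eqref{kk} give
\[
r|\dv f'|\le r|\pa_t\xi(f')|+r|\bar\pa_\mu f'^\mu|\les e+r^{1-p}He .
\]
By Lemma \ref{null} and \eqref{s1}, $r|\Om^IQ|\les e$. Finally, the
interpolation inequality $\|\Om w\|_\infty^2\les\|w\|_\infty\|\Om^{\le2}w\|_\infty$
on the sphere gives
\[
r|\Om^I\tilde F|\les r^{4\eta-1}\sup_\om|\Om^{\le2}(\phi,\pa\phi)|\les e .
\]
Since $p'\le p+\frac12$, we conclude that $|L\Lb\psi|\les r^{1-p'}e$. Apply
the one dimensional Sobolev inequality to $\Lb\psi$ on the preceding segment
of the outgoing ray, of length $r^{p'}/4$. Together with \eqref{s3} this gives
\eqref{better}.

\emph{Step 2.} We apply Lemma \ref{kirch} to $\zeta\phi$, with
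$f=\zeta k\,d\phi$. By \eqref{s1}, \eqref{low} and Lemma \ref{null},
\[
|S|\les\ve\rho^{-\eta}\mathbf 1_{\{r\le2R_*\}}+\zeta\ka^{-1}e^2+|\zeta\phi|^3 .
\]
On $\Pi$ we have $v'\ge|u|$, so that $\rho'\gtrsim\tau_+$, and
$r'\ge(u-u')/2$. Write $d=1+|u-u'|$.

Since $r'|\xi(f)|\les e$, the Cauchy--Schwarz inequality, \eqref{s3} and
\eqref{low} bound the first term in Lemma \ref{kirch} by
\[
\ve\beta_\phi(u)\Big(\int_{R_*}^r\frac{dr'}{Ar'}\Big)^{1/2}
\les\ve\beta_\phi(u)\,r^{2\eta}\tau_+^{-\eta}.
\]
Next, $p'-p=\min\{p,1-p\}\ge100\eta$. So \eqref{better} and \eqref{low} give
\[
r'\bar f\les\ve\tau_+^{-\eta}\beta_\phi(u')\,r'^{-\eta}
\big(r'^{-1/2}+\tau_+'^{-1/2}\big).
\]
Both terms containing $\bar f$ are therefore bounded by
\[
\ve\tau_+^{-\eta}\int\beta_\phi(u')\,d^{-\eta}
\big(d^{-1/2}+\tau_+'^{-1/2}\big)du'\les\ve\tau_+^{-\eta},
\]
again by the Cauchy--Schwarz inequality.

It remains to treat $S$. The set $\Pi\cap\{r'\le2R_*\}$ has bounded area, so
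the first part of $S$ contributes $O(\ve\tau_+^{-\eta})$. On $\Pi$ we have
$\ka^{-1}\les A\tau_+^{-2\eta}$, so by \eqref{s3} the second part contributes
$O(\ve^2\tau_+^{-2\eta})$. For the third part we integrate in $v'$ and use
$\tau_+\le d\,\tau_+'$:
\[
\iint r'\sup_\om|\zeta\phi|^3
\les K^3\int\tau_+'^{-3\eta}\big(d^{-1}+d^{6\eta-1}\beta_\phi^2\big)du'
\les K^3\tau_+^{-\eta}\int\big(\tau_+'^{-2\eta}d^{\eta-1}+\beta_\phi^2\big)du'.
\]
The last integral is bounded uniformly in $u$. Hence $K\les\ve+K^3$.
\end{proof}

\section{Proof of the main theorem}

By the local theory \cite[Section 6.4]{Hor}, \eqref{EQ} has a unique smooth
local solution, which continues as long as it remains small in $C^2$. The
quantity $\N(T)$ is continuous in $T$, and $\N(0)\les\sqrt{E_0}$. It therefore
suffices to show that \eqref{boot}, with $\ve$ small, implies
$\N(T)\les\sqrt{E_0}$.

By Lemma \ref{null} and \eqref{s4}, $\|\Lie_Z^{\le1}k_\phi\|\les\ve$, so
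Proposition \ref{high} applies. Let $\beta\in\mathcal B$ satisfy
$\beta\ge\beta_\phi/2$. We claim that
\begin{equation}\label{close}
\D_\beta[\mathcal R]\les\ve\sum_{|I|\le6}\N_\beta[Z^I\phi].
\end{equation}
Put $m=\min\{\ka,\th\}$ and note that $(1+\ka/\th)m\le2\ka$. By \eqref{s4},
\[
r_+(1+\ka/\th)\,\ka^{-1}|EZ^{\le3}\phi||EZ^{\le6}\phi|\les\ve|DZ^{\le6}\phi| ,
\]
which settles the quadratic part of $\mathcal R$. In $\{r\le R_*\}$ we have
$|Z^{\le6}F|\les\ve^2|EZ^{\le6}\phi|$ by \eqref{s1}. It remains to treat $F$ in
$\{r\ge R_*\}$.

Suppose first that $p<1$. By Proposition \ref{ptw} and \eqref{s4},
$U=(\phi,\pa\phi)$ satisfies $r_+|U|\les\ve m$. On a fixed domain, Moser's
inequality \cite[Chapter 13, \S3]{Tay} for a function vanishing to third order
reads
\[
\|F(U)\|_{H^6}\les\|U\|_{L^\infty}^2\|U\|_{H^6}
\qquad\text{if }\|U\|_{L^\infty}\le1 .
\]
We apply it on each box $\mathcal Q$ in the rescaled coordinates. Since
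$r_+(1+\ka/\th)\,m^2r_+^{-2}\le2\ka\th/r_+$, we get
\[
\iint_{\mathcal Q}Ar_+\Big(1+\frac\ka\th\Big)^2|Z^{\le6}F|^2
\les\ve^4\iint_{\mathcal Q}\frac A{r_+}\Big(\frac{\ka\th}{r_+}\Big)^2|Z^{\le6}U|^2
\les\ve^4\iint_{\mathcal Q}\frac A{r_+}|DZ^{\le6}\phi|^2 .
\]
The part of the support in $\{r\ge R_*\}$ is covered by boxes with bounded
overlap, and \eqref{close} follows.

Suppose now that $p=1$. By hypothesis,
$F=\phi^4F_0(\phi)+\pa_\mu\phi\,F^\mu(\phi,\pa\phi)$, where the $F^\mu$ vanish
to second order. By \eqref{s1}, \eqref{s2} and \eqref{low},
\[
a:=|Z^{\le4}\phi|\les\ve r^{-1+2\eta},\qquad
b:=|\pa Z^{\le3}\phi|\les\ve\th r^{-\frac32+2\eta}.
\]
The Leibniz rule gives
$|Z^{\le6}F|\les a^2|\pa Z^{\le6}\phi|+(a^3+ab)|Z^{\le6}\phi|$. Hence
$r\ka|Z^{\le6}F|\les\ve^2|DZ^{\le6}\phi|$, and \eqref{close} follows from
\eqref{source}.

For small $\ve$, Proposition \ref{high} and \eqref{close} give
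$\sum_I\N_\beta[Z^I\phi]\les\sqrt{E_0}$ whenever $\beta\ge\beta_\phi/2$. Given
any $\beta'\in\mathcal B$, apply this with
$\beta^2=\frac12(\beta'^2+\beta_\phi^2)$, for which $\N_{\beta'}\les\N_\beta$.
Thus $\N(T)\les\sqrt{E_0}$, and the solution is global.

We may now take $\ve\approx\sqrt{E_0}$ in \eqref{boot}. Part (1) of Theorem
\ref{main} follows from \eqref{boot} and \eqref{low}. Part (2) follows from
\eqref{s1}, \eqref{low} and Proposition \ref{ptw}. \qed

\section{Optimality of the decay conditions}

We now prove Theorem \ref{sharp}. For a small symmetric tensor $k$, put
$\mathcal G=m_0^{-1}+k$ and $g^{-1}=|\det\mathcal G|^{-1/2}\mathcal G$. Then
\[
|g|^{1/2}\Box_g\phi=\Box\phi+\dv(k\,d\phi)=:\mathcal P_k\phi ,
\]
and bounds of the type \eqref{HH} pass from $k$ to $h$ up to a constant. So it
is enough to construct $k$. The first lemma is a variant of an explicit
example from \cite{CDS}.

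\begin{lem}\label{ode}
Let $P,Q_0$ be smooth functions on $[0,1]$, with a fixed positive lower bound
and fixed bounds on all derivatives. Let $G$ be large and $U\ge G^2$. There is
a smooth function $Q$, equal to $Q_0$ near the endpoints, with
$|\pa_s^j(Q-Q_0)|\le C_jGU^{j-1}$ for all $j\ge0$, such that
$(Pw')'+U^2Qw=0$ has a solution satisfying
\[
|w(0)|+|w'(0)|\le CU,\qquad \max|w|\ge e^{cG},\qquad \max|w'|\ge e^{cG}.
\]
Here $c>0$, $C$ and $C_j$ do not depend on $G$ or $U$.
\end{lem}

\begin{proof}
Let $\Theta=U\int_0^s(Q_0/P)^{1/2}$, $a=(PQ_0)^{-1/4}$ and $\gamma=G/U$. The
function
$z(\Theta)=\cos\Theta\,\exp\big(\gamma(\Theta+\sin\Theta\cos\Theta)\big)$
satisfies
\[
z_{\Theta\Theta}+\big(1+4\gamma\sin2\Theta-4\gamma^2\cos^4\Theta\big)z=0 .
\]
Since $a^2P\Theta'$ is constant, $w=az(\Theta)$ solves the equation with
\[
Q=Q_0\big(1+4\gamma\sin2\Theta-4\gamma^2\cos^4\Theta\big)-U^{-2}a^{-1}(Pa')'.
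\]
Now multiply $Q-Q_0$ by a cutoff which equals $1$ on $[U^{-1},1-U^{-1}]$ and
vanishes near the endpoints, and continue $w$ from this interval by the new
equation. By Gronwall's inequality, $|w|+U^{-1}|w'|$ changes by a bounded
factor across $[0,U^{-1}]$.
\end{proof}

\subsection{A single resonant region}

In this section $R$ is a large parameter. Put
\[
G=\log^2R,\qquad U=R^{\min\{\lambda,1-p\}}\log^4R,\qquad
\ell=\lfloor\sqrt{RU}\rfloor,\qquad t_0=10^3R^\lambda\log^4R .
\]
In the region $r>|t-t_0|$ define coordinates $(s,y)$ by
\[
v-t_0=Re^{y+s},\qquad t_0-u=Ue^{y-s}.
\]
Then $L=R^{-1}e^{-y-s}(\pa_s+\pa_y)$ and $\Lb=U^{-1}e^{s-y}(\pa_s-\pa_y)$.
Consequently
\[
L\Lb+\frac{\ell(\ell+1)}{r^2}
=\frac{e^{-2y}}{RU}\big(\pa_s^2-\pa_y^2+U^2\mu(s)\big),\qquad
\mu(s)=\frac{4R\,\ell(\ell+1)}{U(Re^s+Ue^{-s})^2}.
\]
As $R\to\infty$, $\mu\to4e^{-2s}$ in $C^\infty([-1,1])$.

The tensor $k$ will be supported in $\mathcal O_R=\{0\le s\le1,\ |y|\le3\}$.
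On this set $r\approx R$ and $u\approx t_0$. Hence
$\mathcal O_R\subset\{r^\lambda\le u\le r^{\lambda+\epsilon}\}$ for large $R$,
and $H\gtrsim(RU)^{-1/2}$ there. If each of $\pa_s,\pa_y$ costs a factor $U$,
then each $Z$ costs at most a factor $C(1+R^{p-1}U)\les\log^4R$.

Let $\zeta(y)$ be a cutoff supported in $|y|\le3$ and equal to $1$ for
$|y|\le2$. Let $e_\ell$ be $(\om_1+i\om_2)^\ell$, normalized in
$L^2(\mathbb S^2)$. We look for solutions $\phi=r^{-1}\Psi(s,y)e_\ell$.

\medskip
\emph{Case 1: the first inequality in \eqref{HH} is relaxed.} Take
\[
k=b\,(\Lb\otimes\Om_{12}+\Om_{12}\otimes\Lb),\qquad
b=\zeta(y)R^{-1}e^{-y-s}\alpha(s).
\]
Then $k(\xi,\xi)=0$ and $r\dv(k\,d\phi)=i\ell\big(2b\Lb\Psi+(\Lb b)\Psi\big)e_\ell$.
For $|y|\le2$ the equation $\mathcal P_k\phi=0$ becomes
\[
\big((\pa_s-i\ell\alpha)^2-(\pa_y-i\ell\alpha)^2+U^2\mu\big)\Psi=0 .
\]
For $\Psi=\exp\big(iUy+i\ell\int_0^s\alpha\big)w(s)$ this reads
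$w''+\big((U-\ell\alpha)^2+U^2\mu\big)w=0$. We apply Lemma \ref{ode} with
$P=1$ and $Q_0=1+\mu$, and set
\[
\alpha=\frac U\ell\Big(1-\sqrt{1+Q-Q_0}\Big).
\]
Then $|\pa_s^j\alpha|\les GU^j/\ell$. Hence
$|Z^{\le7}k|\les(\log R)^C(RU)^{-1/2}=o(r^\epsilon H)$.

\medskip
\emph{Case 2: the second inequality in \eqref{HH} is relaxed.} Take
\[
k=b\,\Lb\otimes\Lb+\frac{\Lb b}{\ell(\ell+1)r}\sum_{i<j}\Om_{ij}\otimes\Om_{ij},
\qquad b=\zeta(y)\frac UR\,e^{-2s}\alpha(s).
\]
The first term contributes $\big(\Lb(b\Lb\Psi)+r^{-1}(\Lb b)\Psi\big)e_\ell$ to
$r\dv(k\,d\phi)$, and the second contributes $-r^{-1}(\Lb b)\Psi e_\ell$. So for
$\Psi=\Psi(s)$ and $|y|\le2$ the equation is
\[
\big((1-\alpha)\Psi'\big)'+U^2\mu\Psi=0 .
\]
We apply Lemma \ref{ode} with $P=1/\mu$ and $Q_0=1$, and set $\alpha=1-1/Q$.
Then $\Psi=-w'/(U^2\mu)$ is a solution, since $(1-\alpha)\Psi'=w$. Here
$|\pa_s^j\alpha|\les GU^{j-1}$. Hence $|Z^{\le7}k|\les(\log R)^CR^{-1}$, which
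is both $o(H)$ and $o(r^{\epsilon-1})$.

\medskip
In either case, take as data on $s=0$ those of the explicit solution,
multiplied by $\zeta(y)$. Solve the full equation for $\Psi$ on $-1\le s\le1$.
Its characteristic speeds are $\pm1+o(1)$. So for $y=0$ and $0\le s\le1$ the
solution is still the explicit one, and at one of these points
\begin{equation}\label{big}
|\Psi|\ge R^{-C}e^{cG}.
\end{equation}
For $-1\le s\le0$ the equation is $\Psi_{ss}-\Psi_{yy}+U^2\mu\Psi=0$. There
$\Psi$ is supported in $|y|\le4$, and by the energy estimate each of its
derivatives is bounded by a power of $R$.

\subsection{An unbounded wave}

Choose $R_1\ll R_2\ll\cdots$ inductively. The degrees $\ell_n$ are to be
distinct, and the sets $\{|s|\le1,\ |y|\le6\}$ belonging to the $R_n$ are to
lie in disjoint, increasing time intervals. Let $k$ be the sum of the
corresponding tensors. It satisfies the required bounds with an arbitrarily
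small constant if $R_1$ is large. The operator $\mathcal P_k$ commutes with
$\Delta_\om$.

Let $\chi_1(s)$ be a cutoff which vanishes near $s\le-1$ and equals $1$ near
$s\ge0$. Let $S_n=\mathcal P_k\big(\chi_1r^{-1}\Psi_ne_{\ell_n}\big)$ for
$s\le1$, extended by zero. This source is compactly supported in
$\{-1<s<0\}$. Let $w_n$ be the retarded minus the advanced solution of
$\mathcal P_kw=S_n$. Then $\mathcal P_kw_n=0$. The level sets of $s$ are
spacelike, so $w_n=r^{-1}\Psi_ne_{\ell_n}$ for $0\le s\le1$.

The data of $w_n$ at $t=0$ come from the advanced solution. That solution
meets only the regions $\mathcal O_{R_i}$ with $i<n$, which are already fixed.
By the energy estimate and finite speed of propagation, for all $j$ the
$H^j$ norm of these data with weight $r_+^j$ is at most $C_{n,j}R_n^{C_j}$.
Here $C_{n,j}$ depends on $R_1,\dots,R_{n-1}$ but not on $R_n$. Since
$e^{cG}$ grows faster than any power of $R$, we can choose $R_n$ so large
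that
\[
w=\sum_ne^{-cG_n/2}\operatorname{Re}w_n
\]
is a solution of $\mathcal P_kw=0$ with Schwartz data. Its spherical means
vanish. By \eqref{big} and the orthogonality of different degrees, $w$ is
unbounded on $\bigcup_n\mathcal O_{R_n}$.

\subsection{Compactly supported data}

We now let the metric create $w$ out of a radial pulse. Choose
$f\in C_0^\infty((-4,-1))$ with $f'=1$ on $[-3,-2]$. Let $\chi_2(u)$ be a
cutoff which vanishes near $u\le-3$ and equals $1$ near $u\ge-2$. For small
$\ve_1>0$ put
\[
\phi=r^{-1}f(u)+\ve_1\chi_2(u)w .
\]
This function is smooth for $t\ge0$, is unbounded, and has data supported in
$\{|x|\le4\}$. Since $k=0$ for $u\le0$,
\[
\mathcal P_k\phi=S:=-2\ve_1\chi_2'(u)\,r^{-1}L(rw),
\]
which is supported in the strip $-3\le u\le-2$.

For $u\le0$, $w$ is a free wave with Schwartz data. Let $\Gamma$ now range
over $\pa_t$, $\Om$ and $t\pa_t+r\pa_r$. Each $\Gamma^Iw$ is again such a
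wave. By Kirchhoff's formula, $|\Gamma^Iw|\le C_Ir^{-1}|u|^{-2}$ for $u\le-1$.
Integrating $\Lb L(r\Gamma^Iw)=r^{-1}\Delta_\om\Gamma^Iw$ from $t=0$ along
incoming rays, we get
\[
|\Gamma^IL(rw)|=|L(r\Gamma^Iw)|\le C_Ir^{-2}
\]
in the strip. There $rL=(t\pa_t+r\pa_r)-u\pa_t$ and $\pa_r=L-\pa_t$, so the
same bounds hold with $Z$ in place of $\Gamma$. Thus in the strip
\[
|Z^IS|\le C_I\ve_1r^{-3},\qquad |Z^I\phi|\le C_Ir^{-1},\qquad
r\pa_t\phi=1+O(\ve_1).
\]

The spherical means of $S$ vanish, so we may define
$V=\sum_{i<j}(\Om_{ij}\Delta_\om^{-1}S)\,\Om_{ij}$. Then $\dv V=S$. By the
Sobolev inequality on the sphere, $|Z^IV|\le C_I\ve_1r^{-2}$. Put
\[
k'=-\frac{V\otimes\pa_t+\pa_t\otimes V}{\pa_t\phi}
+\frac{V\phi}{(\pa_t\phi)^2}\,\pa_t\otimes\pa_t .
\]
This tensor is smooth and supported in the strip, and $k'\,d\phi=-V$.
Therefore $\mathcal P_{k+k'}\phi=0$. Moreover
$|Z^{\le7}k'|\les\ve_1r_+^{-1}$, so $k'$ satisfies both inequalities in
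\eqref{HH} with an arbitrarily small constant. The metric associated with
$k+k'$ proves part (1) of Theorem \ref{sharp}.

For part (2) we use Nirenberg's substitution, see \cite{Kl80}. Changing the
sign if necessary, we may assume that $\sup\phi=+\infty$. For small $\ve>0$,
consider the equation $\Box_g\vp=g^{\mu\nu}\pa_\mu\vp\,\pa_\nu\vp$ with the
data of $-\log(1-\ve\phi)$. These data are supported in $\{|x|\le4\}$ and tend
to zero in $C^\infty$ as $\ve\to0$. A global smooth solution would satisfy
$\Box_ge^{-\vp}=0$. By uniqueness, $1-\ve\phi=e^{-\vp}>0$ everywhere, which is
impossible. \qed

\end{document}
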